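\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\W}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\IQ}{\iint_{Q_T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\bf\large A short proof of the fast-reaction limit for predator-prey models
with the Holling-type II and the Beddington-DeAngelis functional responses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Conforto, Desvillettes and Soresina proved that a reaction-diffusion system for
prey, searching predators and handling predators converges to a cross-diffusion
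system, with a Holling-type II or Beddington-DeAngelis-like functional response,
when the switch between the two predator states becomes instantaneous. We give a
shorter proof, based on two quadratic estimates and on the monotonicity of the
predation rate. It needs no entropy functional and no lower bound on the prey
density, treats the two responses together, and yields strong convergence in
every dimension. We also reprove the accompanying regularity and stability
statements. The bounds on derivatives up to $t=0$ require a condition on the
initial data, which we identify.
\end{abstract}

\section{Introduction}

\subsection{General presentation}

The functional response of a predator-prey model is the rate at which one
predator consumes prey. For densities $N$ of prey and $P$ of predators, two
standard choices are the Holling-type II response $c_0N/(1+c_1N)$, which
saturates in $N$ \cite{Holling}, and the Beddington-DeAngelis response
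$c_0N/(1+c_1N+c_2P)$, which also accounts for interference between predators
\cite{Bedd,DeA}. Both can be derived from simpler interactions acting on
separate time scales. For ODEs, this was done by Metz and Diekmann \cite{MD} in
the first case, and by Huisman and De Boer \cite{HdB} and Geritz and Gyllenberg
\cite{GG} in the second.

Conforto, Desvillettes and Soresina \cite{CDS} brought diffusion into this
derivation. Denote by $s$ and $h$ the densities of searching and handling
predators (they are called $p_s$ and $p_h$ in \cite{CDS}), and set
\[
f(N):=r_0(1-\eta N)N,\qquad F(N,s):=\frac{\alpha Ns}{1+\xi s}.
\]
Their microscopic model is
\begin{align}
\pa_tN^\eps-d_1\Delta N^\eps&=f(N^\eps)-F(N^\eps,s^\eps),\label{eN}\\
\pa_ts^\eps-d_2\Delta s^\eps&=\eps^{-1}R^\eps+\Gamma h^\eps-\mu s^\eps,
 \qquad R^\eps:=\gamma h^\eps-F(N^\eps,s^\eps),\label{es}\\
\pa_th^\eps-d_3\Delta h^\eps&=-\eps^{-1}R^\eps-\mu h^\eps.\label{eh}
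\end{align}
When $\eps\to0$, one expects the relation $\gamma h=F(N,s)$. Since $F$ is
nondecreasing in $s$, this relation determines $h\in[0,P]$ from $N$ and
$P:=s+h$:
\[
h=H(N,P):=\frac{2\alpha NP}{B+\sqrt{B^2-4\alpha\gamma\xi NP}},
\qquad B:=\gamma+\alpha N+\gamma\xi P.
\]
With $\Phi:=d_2(P-H)+d_3H$, the limiting system is therefore
\begin{equation}\label{lim}
\begin{aligned}
\pa_tN-d_1\Delta N&=f(N)-\gamma H(N,P),\\
\pa_tP-\Delta\Phi(N,P)&=\Gamma H(N,P)-\mu P.
\end{aligned}
\end{equation}
For $\xi=0$ we have $H=\alpha NP/(\gamma+\alpha N)$, and the response is of
Holling-type II. For $\xi>0$ it is close to the Beddington-DeAngelis one.

In \cite{CDS}, strong convergence comes from two entropy-like functionals in the
spirit of \cite{DT}, one for $\xi=0$ and one for $\xi>0$. Differentiating them
produces $\pa_tN^\eps$ and $\Delta N^\eps$, and their dissipation controls
$\nabla s^\eps$ only with a weight that vanishes with $N^\eps$. A uniform
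positive lower bound on $N^\eps$ is thus needed before Aubin's lemma can be
applied. For $\xi=0$, this limits the strong convergence to the dimensions
$d\le2$. Soresina, Tang and Tran \cite{STT} modified the functionals and, for
$N_{in}\in W^{2,q}$ with $q>d+2$, obtained rates for $R^\eps\to0$. When $\xi=0$,
they proved strong convergence of $s^\eps$ and $h^\eps$ provided that $d_2$ and
$d_3$ are close enough, and left open the case $d\ge3$ without this condition.
For recent work with energies of higher order, on a related competition system,
see \cite{Bouton}.

\medskip
Our argument is as follows. Let $s,h$ be the weak $L^2$ limits, and put
$\sigma^\eps:=s^\eps-s$, $\rho^\eps:=h^\eps-h$. The $H^{-1}$ estimate for the sum
of \eqref{es} and \eqref{eh} gives
\begin{equation}\label{I1}
\limsup_{\eps\to0}\iint(\sigma^\eps+\rho^\eps)(d_2\sigma^\eps+d_3\rho^\eps)\le0.
\end{equation}
Multiplying \eqref{es} by $\eps s^\eps$ and using the monotonicity of $F$ gives
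\begin{equation}\label{I2}
\liminf_{\eps\to0}\iint\sigma^\eps\rho^\eps\ge0.
\end{equation}
Expanding the product in \eqref{I1}, we conclude that $\sigma^\eps$ and
$\rho^\eps$ tend to $0$ in $L^2$. No uniform bound on the gradients of $s^\eps$
and $h^\eps$ is used, and the dimension plays no role.

The tools are not new. Inequality \eqref{I1} is a form of the $L^2$-compactness
argument of Bothe and Pierre \cite{BP1,BP2} (see also Moussa \cite{Moussa}),
which is related to the duality estimate of Pierre and Schmitt \cite{PS}. The use of
monotonicity in \eqref{I2} goes back to Minty \cite{Minty}; for fast reactions
whose equilibria form a fixed monotone graph, see \cite{Mura}. Stability in
$H^{-1}$ was used for other cross-diffusion systems in \cite{BMM,BrDD}. What we
add is the observation that the unweighted $L^2$ estimate of \eqref{es} supplies
the sign \eqref{I2}, and that this sign can replace the entropy method.

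\subsection{Rigorous results of convergence}

Let $\Omega$ be a smooth bounded open subset of $\R^d$, $d\ge1$, and
$Q_T:=(0,T)\times\Omega$. We assume $d_1,d_2,d_3,r_0,\alpha,\gamma,\Gamma,\mu>0$
and $\eta,\xi\ge0$. All equations carry homogeneous Neumann boundary conditions.

A \emph{classical solution} of \eqref{eN}--\eqref{eh} is a nonnegative triple
in $C([0,\infty);L^2(\Omega))^3$ which solves the problem classically on
$(0,\infty)\times\overline\Omega$. For $u,w,g\in L^2(Q_T)$ and
$u_{in}\in L^2(\Omega)$, we say that
\begin{equation}\label{lin}
\pa_tu-\Delta w=g,\qquad u(0)=u_{in}
\end{equation}
holds in the very-weak sense if
\[
-\IQ(u\,\pa_t\varphi+w\,\Delta\varphi)=\int_\Omega u_{in}\,\varphi(0)+\IQ g\varphi
\]
for all $\varphi\in C^2_c([0,T)\times\overline\Omega)$ with zero normal
derivative. A \emph{very-weak solution} of \eqref{lim} is a nonnegative pair
$(N,P)\in L^\infty(Q_T)\times L^2(Q_T)$ satisfying both equations in this sense,
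for all $T>0$.

Let $\W_q(\tau,T)$ be the space of functions in
$W^{1,q}(\tau,T;L^q(\Omega))\cap L^q(\tau,T;W^{2,q}(\Omega))$ with zero normal
derivative, and let $X_q:=\{u(0):u\in\W_q(0,1)\}$ be its trace space. Every
function in $C^2(\overline\Omega)$ with zero normal derivative lies in $X_q$.

\medskip
The first theorem covers both functional responses.

\begin{thm}\label{T1}
Let $N_{in}\in L^\infty(\Omega)$ and $s_{in},h_{in}\in L^{2+\delta_0}(\Omega)$
be nonnegative, with $\delta_0>0$. For each $\eps>0$, system
\eqref{eN}--\eqref{eh} has a unique global classical solution with these data.

There is $\delta>0$ such that every sequence $\eps\to0$ has a subsequence along
which, for all $T>0$, $N^\eps$ is bounded in $L^\infty(Q_T)$ and converges a.e.\
to some $N$, and
\[
s^\eps\to s,\qquad h^\eps\to h\qquad
\text{strongly in $L^{2+\delta}(Q_T)$ and a.e.}
\]
The limit satisfies $\gamma h=F(N,s)$ a.e., and $(N,P):=(N,s+h)$ is a very-weak
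solution of \eqref{lim} with data $N_{in}$ and $P_{in}:=s_{in}+h_{in}$.

Finally, let $q=2+\delta$ if $\xi=0$, and let $q\in(1,\infty)$ be arbitrary if
$\xi>0$. Then $N\in\W_q(\tau,T)$ for all $0<\tau<T$, and $N\in\W_q(0,T)$ if and
only if $N_{in}\in X_q$.
\end{thm}

The next two theorems concern the limiting system, first in the Holling-type II
case and then in the Beddington-DeAngelis case.

\begin{thm}\label{T2}
Let $\xi=0$ and $d\le2$. Every very-weak solution of \eqref{lim} with data in
$C^\beta(\overline\Omega)$, $0<\beta<1$, is H\"older continuous on
$\overline{Q_T}$. For all $q\in(d+2,\infty)$ and $0<\tau<T$,
\[
N,P\in\W_q(\tau,T),\qquad
\nabla N,\nabla P\ \text{ are H\"older continuous on }[\tau,T]\times\overline\Omega,
\]
and this holds with $\tau=0$ if and only if $N_{in},P_{in}\in X_q$. Any two such
solutions satisfy
\begin{equation}\label{stab}
\|N_1-N_2\|_{L^2(Q_T)}+\|P_1-P_2\|_{L^2(Q_T)}\le
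C_T\big(\|N_{1,in}-N_{2,in}\|_{L^2(\Omega)}+\|P_{1,in}-P_{2,in}\|_{L^2(\Omega)}\big),
\end{equation}
where $C_T$ depends only on $T$, $\Omega$, $\beta$, the parameters and the
$C^\beta$ norms of the data.
\end{thm}

\begin{thm}\label{T3}
Let $\xi>0$ and $d\ge1$. For every very-weak solution of \eqref{lim} with data
in $L^\infty(\Omega)\times L^2(\Omega)$, the functions $h=H(N,P)$ and $s=P-h$
lie in $L^2(0,T;H^1(\Omega))$. Any two such solutions satisfy \eqref{stab}, with
$C_T$ depending only on $T$, $\Omega$ and the parameters.
\end{thm}

In both situations the limit is unique, so the whole family $(s^\eps,h^\eps)$
converges in $L^{2+\delta}(Q_T)$.

\medskip
Theorems \ref{T1} and \ref{T2} correspond to \cite[Theorem 1.1]{CDS}, and
Theorems \ref{T1} and \ref{T3} to \cite[Theorem 1.2]{CDS}. The assumption
$\operatorname{ess\,inf}N_{in}>0$ is removed, and the strong convergence for
$\xi=0$ holds in all dimensions, which answers the question of \cite{STT}. For
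$\xi>0$ we also obtain uniqueness, and $s\in L^2(H^1)$ in place of
$s\in L^1(W^{1,1})$; for smoother data, this regularity is in \cite{STT}.

One point in the statements of \cite{CDS} has to be corrected. The bounds on the
derivatives of $N$ (and of $P$ in the setting of Theorem \ref{T2}) are asserted
there on all of $[0,T]$, for data that are merely bounded or H\"older
continuous. This cannot hold in general. Indeed
$\W_2(0,T)\subset C([0,T];H^1(\Omega))$, which excludes
$N_{in}=1+\mathbf 1_\omega$ for a ball $\omega\Subset\Omega$, and $\nabla N$ can
be continuous up to $t=0$ only if $N_{in}\in C^1(\overline\Omega)$. We therefore
prove these bounds for positive times under the original assumptions, and up to
$t=0$ for exactly those data for which they are true.

\section{Proofs of the passage to the limit and of the properties of the limiting system}

We fix $T>0$ and write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar
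product and norm of $L^2(\Omega)$. We set $d_-:=\min(d_2,d_3)$ and
$d_+:=\max(d_2,d_3)$. Constants $C$ may depend on $T$, $\Omega$ and the
parameters, and in Subsection \ref{SS1} on the initial data. They depend on
$\eps$ only when written $C_\eps$.

\subsection{Linear estimates}

We use the following standard facts on linear parabolic equations with Neumann
conditions.
\begin{itemize}
\item[(P1)] For $D>0$, the semigroup $e^{tD\Delta}$ is positive and contractive
in every $L^q(\Omega)$. It maps $C^\beta(\overline\Omega)$ boundedly into
$C^{\beta/2,\beta}(\overline{Q_T})$ for $0<\beta<1$ \cite[Chapters 3 and
5]{Lun}. For $1<q<\infty$, the operator
$S_Dg(t):=\int_0^te^{(t-t')D\Delta}g(t')\,dt'$ is bounded from $L^q(Q_T)$ to
$\W_q(0,T)$, and $\|D\Delta S_Dg\|_{L^q(Q_T)}\le K_q\|g\|_{L^q(Q_T)}$, with $K_q$
independent of $T$ and $K_2=1$ \cite{Lam,CDF}.

\item[(P2)] $\W_q(0,T)$ embeds in $L^r(Q_T)$ if $1/r>1/q-2/(d+2)$, and in a
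H\"older space on $\overline{Q_T}$ if $q>(d+2)/2$. If $q>d+2$, the gradients of
its elements are H\"older continuous \cite[Lemma II.3.3]{LSU}, so that $\W_q$
and $X_q$ are stable under products and composition with smooth functions.

\item[(P3)] Let $a\in C(\overline{Q_T})$, $a>0$, and consider
$\pa_tV-a\Delta V-cV=g$, $V(0)=V_{in}$. If $q>d+2$, $c,g\in L^q(Q_T)$ and
$V_{in}\in X_q$, there is a solution in $\W_q(0,T)$ \cite[Theorem 2.1]{DHP}. If
$c=0$, $V_{in}=0$ and $a,g\in C^{\beta/2,\beta}(\overline{Q_T})$ with
$0<\beta<1$, there is a solution in $C^{1+\beta/2,2+\beta}(\overline{Q_T})$,
bounded in terms of $\min a$ and the norms of $a$ and $g$
\cite[Theorem IV.5.3]{LSU}.
\end{itemize}

Let $(e_k)$ be an orthonormal basis of Neumann eigenfunctions,
$-\Delta e_k=\lambda_ke_k$, with $0\le\lambda_k\uparrow\infty$, and write
$u_k:=\la u,e_k\ra$. Testing \eqref{lin} with functions $\chi(t)e_k(x)$ gives
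\begin{equation}\label{modes}
u_k'+\lambda_kw_k=g_k,\qquad u_k(0)=\la u_{in},e_k\ra.
\end{equation}
In particular, very-weak solutions of the heat equation are given by Duhamel's
formula and satisfy the usual energy identity. For $\theta>0$ we set
\[
J_\theta:=(I-\theta\Delta)^{-1},\quad
E_\theta(u,w):=\frac{\la u-J_\theta u,w\ra}{\theta}
=\sum_k\frac{\lambda_ku_kw_k}{1+\theta\lambda_k},\quad
\|u\|_*^2:=\la J_1u,u\ra=\sum_k\frac{u_k^2}{1+\lambda_k}.
\]

\begin{lem}\label{L1}
{\rm(a)} If \eqref{lin} holds, then for $0\le t\le T$,
\begin{align}
\tfrac12\la J_\theta u(t),u(t)\ra+\int_0^tE_\theta(u,w)
&=\tfrac12\la J_\theta u_{in},u_{in}\ra+\int_0^t\la g,J_\theta u\ra,\label{id}\\
\tfrac12\|u(t)\|_*^2+\int_0^t\la u,w\ra
&\le\tfrac12\|u_{in}\|^2+\int_0^t\|w+g\|\,\|u\|_*.\label{ineq}
\end{align}
{\rm(b)} If $u^\eps,w^\eps,g^\eps$ satisfy \eqref{lin} with $u_{in}=0$ and tend
weakly to $0$ in $L^2(Q_T)$ along a sequence, then
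$\limsup\IQ u^\eps w^\eps\le0$.
\end{lem}

\begin{proof}
(a) For \eqref{id}, multiply \eqref{modes} by $u_k/(1+\theta\lambda_k)$,
integrate in time and sum over $k$. For \eqref{ineq}, take $\theta=1$ and use
$\|J_1u\|\le\|u\|_*\le\|u\|$.

(b) For fixed $k$, the functions $u_k^\eps(t)=\int_0^t(g_k^\eps-\lambda_kw_k^\eps)$
are uniformly bounded and tend to $0$ pointwise, hence in $L^2(0,T)$. The modes
$k\ge j$ contribute at most $\|u^\eps\|_{L^2(Q_T)}^2/(1+\lambda_j)$ to
$\int_0^T\|u^\eps\|_*^2$. This integral therefore tends to $0$, and so does the
right-hand side of \eqref{ineq} at $t=T$.
\end{proof}

The second lemma is the duality estimate of \cite{PS} in the improved form of
Ca\~nizo, Desvillettes and Fellner \cite{CDF}. We include a proof, which uses
their interpolation argument. The case $p=2$ is all that is needed for
convergence in $L^2$.

\begin{lem}\label{L2}
There is $p_0>2$, independent of $T$, with the following property. Let $a,b$ be
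measurable, $d_-\le a\le d_+$ and $|b|\le\Gamma+\mu$. If $P\in L^2(Q_T)$ is a
very-weak solution of $\pa_tP-\Delta(aP)=bP$, $P(0)=P_{in}$, then
\[
\|P\|_{L^p(Q_T)}\le C\|P_{in}\|_{L^p(\Omega)}\qquad\text{for }2\le p\le p_0.
\]
\end{lem}

\begin{proof}
By \eqref{ineq} and Young's inequality,
$\|P(t)\|_*^2+d_-\int_0^t\|P\|^2\le\|P_{in}\|^2+C\int_0^t\|P\|_*^2$. Gronwall's
lemma gives the case $p=2$. Now set
\[
D:=\frac{d_2+d_3}2,\qquad U:=e^{tD\Delta}P_{in}+S_D(bP),\qquad
W(t):=\int_0^t(aP-DU).
\]
By \eqref{modes}, $(P-U)_k=-\lambda_kW_k$. Hence $W\in\W_2(0,T)$ and
\begin{equation}\label{dec}
P=U+\Delta W,\qquad \pa_tW-D\Delta W=(a-D)P,\qquad W(0)=0.
\end{equation}
Thus $P=U+\mathcal TP$, where $\mathcal Tv:=D\Delta S_D\big((a/D-1)v\big)$ and
$|a/D-1|\le\kappa:=|d_2-d_3|/(d_2+d_3)<1$. By (P1) and the Riesz-Thorin theorem,
the norm of $\mathcal T$ in $L^p(Q_T)$ is at most $\kappa K_4^{2-4/p}$ for
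$2\le p\le4$. Choose $p_0>2$ so close to $2$ that this is at most $(1+\kappa)/2$
for $p\le p_0$, and that $\W_2(0,T)\subset L^{p_0}(Q_T)$. Then
$P=\sum_{j\ge0}\mathcal T^jU$ and
\[
\|P\|_{L^p(Q_T)}\le C\|U\|_{L^p(Q_T)}
\le C\big(\|P_{in}\|_{L^p(\Omega)}+\|P\|_{L^2(Q_T)}\big)
\le C\|P_{in}\|_{L^p(\Omega)}.\qedhere
\]
\end{proof}

\subsection{Passage to the limit}\label{SS1}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the system for fixed $\eps$.} This part is classical; we give the
argument because the data may be unbounded. The right-hand side of \eqref{eN} is
at most $r_0N^\eps$, so every solution satisfies
\begin{equation}\label{M}
0\le N^\eps\le M:=e^{r_0T}\|N_{in}\|_{L^\infty(\Omega)}\qquad\text{on }Q_T.
\end{equation}
Dropping the superscript, all reaction terms are then bounded in modulus by
$C_\eps(N+s+h)$.

Let $(n,\sigma,\rho)$ be the difference of two solutions with $N_1,N_2\le M$.
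Then $F(N_1,s_1)-F(N_2,s_2)=cn+c'\sigma$ with $c\ge0$ and $0\le c'\le\alpha M$.
Multiplying the equations for $n,\sigma,\rho$ by the signs of these functions
gives
\begin{align*}
\frac{d}{dt}\int_\Omega|n|+\int_\Omega c|n|&\le C\int_\Omega(|n|+|\sigma|),\\
\frac{d}{dt}\int_\Omega(|\sigma|+|\rho|)&\le\frac2\eps\int_\Omega c|n|
+C_\eps\int_\Omega(|\sigma|+|\rho|).
\end{align*}
So $y:=\int_\Omega(2\eps^{-1}|n|+|\sigma|+|\rho|)$ satisfies
$y(t)\le e^{C_\eps t}y(0)$. This proves uniqueness.

For nonnegative data in $C_c^\infty(\Omega)$, a nonnegative classical solution
exists for as long as it remains bounded \cite[Lemma 1.1]{Pierre}. By the linear
bound on the reaction terms, Duhamel's formula and Gronwall's lemma, its
$L^\infty$ and $L^2$ norms on $[0,T]$ are at most $C_\eps$ times the initial
ones. In particular it is global. Approximate general data in $L^2$ by such
data, without increasing $\|N_{in}\|_{L^\infty}$. The solutions are bounded in
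$L^\infty(0,T;L^2)$ and, by the estimate on $y$, converge in $C([0,T];L^1)$. The
limit satisfies Duhamel's formula and hence lies in $C([0,T];L^2)$. Using the
linear bound again, finitely many applications of (P1) and (P2) with cut-offs in
time show that it is H\"older continuous for $t>0$. By (P3), it is then
classical.

\medskip
\emph{Step 2: weak limits.} The total density $P^\eps:=s^\eps+h^\eps$ solves
\begin{equation}\label{sum}
\pa_tP^\eps-\Delta(d_2s^\eps+d_3h^\eps)=\Gamma h^\eps-\mu P^\eps,
\qquad P^\eps(0)=P_{in}.
\end{equation}
As $s^\eps,h^\eps\ge0$, this equation has the form required in Lemma \ref{L2}.
So $s^\eps$ and $h^\eps$ are bounded in $L^p(Q_T)$, with
$p:=\min(p_0,2+\delta_0)$. The same is true of $R^\eps$ and of the right-hand
side of \eqref{eN}, because $0\le F(N^\eps,s^\eps)\le\alpha Ms^\eps$. By (P1),
$N^\eps-e^{td_1\Delta}N_{in}$ is bounded in $H^1(Q_T)$, hence relatively compact
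in $L^2(Q_T)$. Along a subsequence, chosen by a diagonal argument to serve for
all $T$,
\[
N^\eps\to N\ \text{ a.e.},\qquad s^\eps\wto s,\quad h^\eps\wto h
\ \text{ weakly in }L^p(Q_T).
\]
The linear equation \eqref{sum} passes to the limit in the very-weak sense.
Moreover, \eqref{es} multiplied by $\eps$ shows that $R^\eps\to0$ in the sense
of distributions, and therefore $R^\eps\wto0$ weakly in $L^2(Q_T)$.

\medskip
\emph{Step 3: strong convergence.} Put $\sigma^\eps:=s^\eps-s$ and
$\rho^\eps:=h^\eps-h$. Lemma \ref{L1}(b), applied to the difference between
\eqref{sum} and its limit, gives \eqref{I1} on $Q_T$.

To prove \eqref{I2}, multiply \eqref{es} by $\eps s^\eps$ and integrate:
\begin{equation}\label{key}
\IQ R^\eps s^\eps=\eps\Big(\frac{\|s^\eps(T)\|^2-\|s_{in}\|^2}2
+d_2\IQ|\nabla s^\eps|^2+\IQ(\mu s^\eps-\Gamma h^\eps)s^\eps\Big)\ge-C\eps.
\end{equation}
By the definition of $R^\eps$,
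\[
\gamma\IQ\rho^\eps\sigma^\eps=\IQ R^\eps(s^\eps-s)
+\IQ\big[F(N^\eps,s^\eps)-F(N^\eps,s)\big](s^\eps-s)
+\IQ\big[F(N^\eps,s)-\gamma h\big]\sigma^\eps.
\]
The first term on the right has a nonnegative lower limit, by \eqref{key} and
since $R^\eps\wto0$. The second is nonnegative, since $F$ is nondecreasing in
$s$. The third tends to $0$, since $\sigma^\eps\wto0$ while the bracket
converges strongly in $L^2(Q_T)$ by dominated convergence. This proves
\eqref{I2}. Finally,
\[
d_2(\sigma^\eps)^2+d_3(\rho^\eps)^2
=(\sigma^\eps+\rho^\eps)(d_2\sigma^\eps+d_3\rho^\eps)-(d_2+d_3)\sigma^\eps\rho^\eps,
\]
so \eqref{I1} and \eqref{I2} give $\sigma^\eps,\rho^\eps\to0$ in $L^2(Q_T)$.

\medskip
\emph{Step 4: the limiting system.} Fix $\delta\in(0,p-2)$. By interpolation,
$s^\eps$ and $h^\eps$ converge in $L^{2+\delta}(Q_T)$, and a.e.\ after a further
extraction. Hence $F(N^\eps,s^\eps)\to F(N,s)$ in $L^2(Q_T)$, and $R^\eps\wto0$
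yields $\gamma h=F(N,s)$, that is, $h=H(N,P)$. The limits of \eqref{eN} and
\eqref{sum} are then the two equations of \eqref{lim}.

We have $N=e^{td_1\Delta}N_{in}+S_{d_1}(f(N)-F(N,s))$, where $f(N)-F(N,s)$ lies
in $L^{2+\delta}(Q_T)$, and is bounded if $\xi>0$. By (P1), the second term lies
in $\W_q(0,T)$. The first is smooth for $t>0$, and lies in $\W_q(0,T)$ exactly
when $N_{in}\in X_q$.
\end{proof}

\subsection{Stability and regularity}

Differentiating $\gamma H=F(N,P-H)$ gives $\pa_PH=\pa_sF/(\gamma+\pa_sF)$ and
$\pa_NH=\pa_NF/(\gamma+\pa_sF)$. With the convention $1/0=\infty$, it follows
that
\[
0\le\pa_PH\le1,\qquad d_-\le\pa_P\Phi\le d_+,\qquad
0\le\pa_NH\le\frac\alpha\gamma\min(P,1/\xi).
\]
Take $(N_1,P_1),(N_2,P_2)\in[0,\infty)^2$ with $\min(P_2,1/\xi)\le L$, and write
$H_i,\Phi_i$ for the values of $H,\Phi$ at these points. Passing through
$(N_1,P_2)$ and using Young's inequality, we find
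\begin{align}
|H_1-H_2|+|\Phi_1-\Phi_2|&\le C_L\big(|P_1-P_2|+|N_1-N_2|\big),\label{lip}\\
(\Phi_1-\Phi_2)(P_1-P_2)&\ge\frac{d_-}2|P_1-P_2|^2-C_L|N_1-N_2|^2.\label{mon}
\end{align}

\begin{lem}\label{L3}
If two very-weak solutions of \eqref{lim} satisfy $\min(P_2,1/\xi)\le L$ a.e.\
in $Q_T$, then \eqref{stab} holds with $C_T$ depending only on $L$, $T$,
$\Omega$ and the parameters.
\end{lem}

\begin{proof}
Let $n:=N_1-N_2$ and $u:=P_1-P_2$, and note that $(f(N_1)-f(N_2))n\le r_0n^2$.
The energy identity for $n$ and inequality \eqref{ineq} for $u$, combined with
\eqref{lip} and \eqref{mon}, give
\begin{align*}
\|n(t)\|^2&\le\|n_{in}\|^2+C_L\int_0^t(\|n\|+\|u\|)\,\|n\|,\\
\|u(t)\|_*^2+d_-\int_0^t\|u\|^2&\le\|u_{in}\|^2
+C_L\int_0^t\Big(\|n\|^2+(\|n\|+\|u\|)\,\|u\|_*\Big).
\end{align*}
By Young's inequality, $y:=\|n\|^2+\|u\|_*^2$ satisfies
\[
y(t)+\frac{d_-}2\int_0^t\|u\|^2\le\|n_{in}\|^2+\|u_{in}\|^2+C_L\int_0^ty,
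\]
and Gronwall's lemma gives \eqref{stab}.
\end{proof}

In the next proof, the regularity of $P$ is read off the time primitive $W$ in
\eqref{dec}. A primitive of this kind is also used in \cite{BoDD}.

\begin{proof}[Proof of Theorem \ref{T2}]
For $\xi=0$, the second equation of \eqref{lim} reads $\pa_tP-\Delta(aP)=bP$,
with
\[
a=m(N):=\frac{d_2\gamma+d_3\alpha N}{\gamma+\alpha N},\qquad
b=\frac{\Gamma\alpha N}{\gamma+\alpha N}-\mu.
\]
As in \eqref{M}, $N\le M$. By Lemma \ref{L2}, $P\in L^{p_0}(Q_T)$, where
$p_0>2\ge(d+2)/2$. Let $U,W$ be as in \eqref{dec}. Both $N$ and $U$ solve heat
equations with H\"older initial data and right-hand sides in $L^{p_0}(Q_T)$. By
(P1) and (P2) they are H\"older continuous on $\overline{Q_T}$, and so is $a$.
Now \eqref{dec} can be rewritten as
\[
\pa_tW-a\Delta W=(a-D)U,\qquad W(0)=0.
\]
This problem has at most one solution in $\W_2(0,T)$, as is seen by multiplying
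the equation for the difference of two solutions by its Laplacian. So $W$ is the
Schauder solution of (P3), and $P=U+\Delta W$ is H\"older continuous on
$\overline{Q_T}$. All these bounds depend on the data only through their
$C^\beta$ norms. Lemma \ref{L3}, with $L=\sup_{Q_T}P_2$, then gives
\eqref{stab}.

It remains to estimate the derivatives. Let $q>d+2$ and $0<\tau<T$. The equation
for $N$ has a bounded right-hand side, so $N$, $a$ and $1/a$ lie in
$\W_q(\tau/2,T)$. Take a smooth function $\chi(t)$ equal to $0$ for $t\le\tau/2$
and to $1$ for $t\ge\tau$. Then
\[
\pa_t(\chi P)-\Delta(a\chi P)=g:=(\chi b+\chi')P\in L^\infty(Q_T).
\]
By (P3), there is $V\in\W_q(\tau/2,T)$ such that
\[
\pa_tV-a\Delta V-\frac{\pa_ta}{a}\,V=ag,\qquad V(\tau/2)=0.
\]
This says that $\pa_t(V/a)-\Delta V=g$. Lemma \ref{L2}, applied to $\chi P-V/a$
with zero source and zero initial datum, gives $\chi P=V/a$. Hence
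$P\in\W_q(\tau,T)$, and the gradients are H\"older continuous by (P2).

If $N_{in},P_{in}\in X_q$, the same argument works on $(0,T)$, with $\chi=1$ and
$V(0)=m(N_{in})P_{in}\in X_q$. The converse follows from the definition of
$X_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may now take $L=1/\xi$ in \eqref{lip}, \eqref{mon} and Lemma \ref{L3}. In
particular, \eqref{stab} holds.

The gradient bound is the energy estimate for $P$, which we justify with the
forms $E_\theta$, as is usual in the theory of Dirichlet forms. The Green
function $G_\theta(x,y)$ of $I-\theta\Delta$ is nonnegative and symmetric, and
$\int_\Omega G_\theta(x,y)\,dy=1$. Therefore
\[
E_\theta(u,w)=\frac1{2\theta}\int_\Omega\int_\Omega
G_\theta(x,y)\,\big(u(x)-u(y)\big)\big(w(x)-w(y)\big)\,dx\,dy.
\]
Applying \eqref{mon} to the values of $(N,P)$ at $(t,x)$ and $(t,y)$, we get
\[
\frac{d_-}2E_\theta(P,P)\le E_\theta\big(P,\Phi(N,P)\big)+C\,E_\theta(N,N)
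\le E_\theta\big(P,\Phi(N,P)\big)+C\|\nabla N\|^2.
\]
The energy identity for $N$ gives $\nabla N\in L^2(Q_T)$, and \eqref{id} gives
\[
\int_0^TE_\theta\big(P,\Phi(N,P)\big)
\le\tfrac12\|P_{in}\|^2+(\Gamma+\mu)\|P\|_{L^2(Q_T)}^2.
\]
So $\int_0^TE_\theta(P,P)$ is bounded independently of $\theta$. Letting
$\theta\downarrow0$, monotone convergence yields
$\int_0^T\sum_k\lambda_kP_k^2<\infty$, that is, $P\in L^2(0,T;H^1(\Omega))$.
Since $H$ has bounded first derivatives, $h=H(N,P)$ and $s=P-h$ lie in the same
space.
\end{proof}

\section{Concluding remarks}

The passage to the limit in Steps 2 and 3 of the proof of Theorem \ref{T1} uses
little about the predation rate: $F$ is continuous, nonnegative, nondecreasing
in $s$, and grows at most linearly in $s$ for bounded $N$. The monotonicity need
not be strict. This is why the two functional responses can be treated together,
and why the set where the prey density vanishes needs no special attention.

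The argument gives no rate of convergence, whereas the energy methods of
\cite{CDS,STT} provide rates for $R^\eps$ under stronger assumptions on the
data. We have also not addressed the uniqueness of very-weak solutions for
$\xi=0$ and $d\ge3$. By Lemma \ref{L3}, it holds whenever one solution has a
bounded predator density.

\end{document}
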